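\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper,centering]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\e}{\epsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}
\title[A short proof of ergodicity with mildly degenerate noise]{A short proof
of ergodicity for the 3D stochastic Navier-Stokes equations with mildly
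degenerate noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Romito and Xu showed that every Markov solution of the 3D stochastic
Navier-Stokes equations is strong Feller and uniquely ergodic when the noise
misses only finitely many Fourier modes. We give a short proof of their theorem,
in which a linear feedback and Girsanov's theorem take the place of Malliavin
calculus.
\end{abstract}
\maketitle

\section{Introduction}

Without a uniqueness theorem for weak solutions, the long time behaviour of the
three dimensional stochastic Navier-Stokes equations is studied through
\emph{Markov solutions}. These are families of weak solutions, one for each
initial condition, tied together by the Markov property. They were obtained from
Galerkin approximations by Da Prato, Debussche and Odasso \cite{DPD,DO}, and from
an abstract selection principle by Flandoli and Romito \cite{FR}. If a suitably
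regular noise acts on every Fourier mode, then each Markov solution is strong
Feller \cite{FR} and uniquely ergodic \cite{R08}.

Romito and Xu \cite{RX} extended both results to the equations
\begin{equation}\label{e:NSE}
\dot u-\Delta u+(u\cdot\nabla)u+\nabla p=\dot\eta,\qquad \Div u=0,
\end{equation}
on the torus $[0,2\pi]^3$, with a Gaussian noise $\dot\eta$ that leaves finitely
many modes unforced. Their proof adapts the method of Eckmann and Hairer
\cite{EH}. It truncates and regularises the equation, estimates the high modes by
a Bismut-Elworthy-Li formula, and inverts a Malliavin matrix on the low modes by
means of H\"ormander brackets and Norris' lemma. Albeverio, Debussche and Xu
\cite{ADX} later proved exponential mixing for a Markov solution built from
Galerkin approximations. They work with the Kolmogorov equation, but also rely on
this splitting and on the Malliavin matrix.

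Here we prove the theorem of \cite{RX} without those tools. Call a state $x$
\emph{good} if, in the equations linearised at $x$, a fixed finite set of forced
modes can push the unforced ones in every direction. The proof rests on three
observations.
\begin{enumerate}
\item Near a good state, the difference of two solutions behaves like the position
and velocity of a particle whose acceleration we control. A linear feedback
brings it to zero in finite time, and Girsanov's theorem turns this into
continuity of the transition probabilities at that state.
\item Good states are enough. The bad ones are the zeros of a polynomial in
finitely many forced modes, so at a positive time the local solution is almost
surely good. The Markov property then gives continuity everywhere. We never need
to estimate how close the solution comes to a bad state.
\item A single explicit shear flow is good. This shows that the polynomial is not
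zero, and it also gives irreducibility.
\end{enumerate}

Several ingredients are borrowed. The passage from local strong solutions to
Markov solutions is that of \cite{FR}. Making two solutions meet by a shift of the
noise is the coupling by change of measure of \cite{ATW}. It was applied to
kinetic equations in \cite{GW}, which is the closest model for (1); see also
\cite{Hai,HM18}, and \cite{LX} for a recent use of null controllability to obtain
the strong Feller property. Rescaling the state and using a gain that blows up at
the final time is the prescribed-time stabilisation of \cite{SWHK}. Deducing
almost sure surjectivity from surjectivity at one point, by analyticity, is an
idea used in \cite{AKSS,KNS}. Linearising around a large Euler flow, as we do in
Section \ref{s:support}, is Coron's return method \cite{Cor}, in a form close to
Nersesyan's \cite{Ner}. What seems to be new is the reduction to good states, and
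the resulting proof. It uses the noise on all high modes, so it says nothing about
finite dimensional forcing as in \cite{HM06}.

Section \ref{s:results} describes the setting and states the main results
(Theorems \ref{t:feller} and \ref{t:ergodic}). Section \ref{s:feller} derives the
strong Feller property from two lemmas, which are proved in Section
\ref{s:lemmas}. Irreducibility is the subject of Section \ref{s:support}. The
appendix reproves two known facts on Markov solutions, so that only textbook
results are used without proof.

\section{The setting and the main results}\label{s:results}

\subsection{Notation and assumptions}

Let $H$ be the space of square integrable, divergence-free, mean-zero vector
fields on the torus, and let $\mathcal P$ be the orthogonal projection onto $H$.
Set $A=-\mathcal P\Delta$, $B(u,v)=\mathcal P(u\cdot\nabla)v$ and
$\tB(u,v)=B(u,v)+B(v,u)$. The space $V_\beta=D(A^{\beta/2})$ has norm
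$\|\cdot\|_\beta$ and inner product $\langle\cdot,\cdot\rangle_\beta$; we drop the
index from the latter when $\beta=0$. As in \cite{RX} the viscosity is normalised
to one, and \eqref{e:NSE} becomes
\begin{equation}\label{e:abs}
du+[Au+B(u,u)]\,dt=Q\,dW,
\end{equation}
with $W$ a cylindrical Wiener process on $H$.

Let $H_{a,b}\subset H$ be the finite dimensional space of fields whose Fourier
coefficients vanish unless $a<|k|_\infty\le b$. Given an integer $N\geq1$, put
$L=H_{0,N}$, let $\pi$ be the orthogonal projection onto $L$, and let
$\pi^\perp=\mathrm{Id}-\pi$.

\begin{assumption}\label{a:Q}
There are $\alpha>\frac32$ and $N\geq1$ such that
\begin{itemize}
\item[{[A1]}] (regularity) $Q$ is a bounded linear operator from $H$ to $V_{\alpha+1}$,
\item[{[A2]}] (finite degeneracy) the range of $Q$ contains $\pi^\perp V_{\alpha+1}$.
\end{itemize}
\end{assumption}

This assumption is in force from now on, and we set $\W=V_\alpha$ and
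$\sigma^2=\tr QQ^*<\infty$. For $f\in\pi^\perp V_{\alpha+1}$, let $Q^{-1}f$ be
the preimage of least norm. By the closed graph theorem,
$\|Q^{-1}f\|_0\le C\|f\|_{\alpha+1}$.

In \cite{RX} it is assumed that $Q$ is diagonal, that $\pi Q=0$, and that
$A^{\alpha_0+3/4}Q$ is an isomorphism of $\pi^\perp H$ for some
$\alpha_0>\frac12$. This is a special case of Assumption \ref{a:Q}, with
$\alpha=2\alpha_0+\frac12$ and the same space $\W$.

We shall use the usual product and smoothing estimates: for $\beta\geq1$,
\begin{equation}\label{e:B}
\|B(u,v)\|_{\alpha-1}\le C\|u\|_\alpha\|v\|_\alpha,\qquad
\|B(u,v)\|_{\beta-3/2}\le C\|u\|_\beta\|v\|_\beta,
\end{equation}
and $\|A^\gamma\ee^{-tA}\|_{H\to H}\le Ct^{-\gamma}$ for $\gamma\geq0$. For
probability measures we write
$\|\mu-\nu\|_\TV=\sup_\Gamma|\mu(\Gamma)-\nu(\Gamma)|$.

\subsection{Markov solutions}

We work in the framework of \cite{FR}. Let $\xi$ be the canonical process on
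$\Omega=C([0,\infty);V_{-2})$ and $(\mathcal B_t)$ its filtration.

\begin{defn}\label{d:sol}
A \emph{martingale solution} starting at $x\in H$ is a probability measure $\bP$
on $\Omega$ such that
\begin{enumerate}
\item almost surely $\xi_0=x$ and
$\xi\in L^\infty_{loc}([0,\infty);H)\cap L^2_{loc}([0,\infty);V_1)$;
\item if $Z_t=\xi_t-x+\int_0^t[A\xi_s+B(\xi_s,\xi_s)]\,ds$, then for each smooth
$\phi\in H$ the process $\langle Z_t,\phi\rangle$ is a continuous square
integrable martingale with quadratic variation $t\|Q^*\phi\|_0^2$;
\item $\mathcal E_t=\|\xi_t\|_0^2+2\int_0^t\|\xi_s\|_1^2\,ds-\sigma^2t$ is
integrable, and $\bE[\mathcal E_t|\mathcal B_s]\le\mathcal E_s$ for $s=0$ and
almost every $s>0$, and for all $t\geq s$.
\end{enumerate}
A \emph{Markov solution} is a measurable family $(\bP_x)_{x\in H}$ of martingale
solutions, $\bP_x$ starting at $x$, such that for each $x$ there is a null set
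$T_x\subset(0,\infty)$ with
$\bE_x[\phi(\xi_{s+t})|\mathcal B_s]=\bE_{\xi_s}[\phi(\xi_t)]$ for all
$s\notin T_x$, $t\geq0$ and bounded Borel $\phi$.
\end{defn}

Markov solutions exist by \cite{FR}, where inequalities for higher moments are
imposed as well; we do not need those. The results of \cite{RX} concern solutions
that satisfy an energy inequality, either (3) or a pathwise version. The latter
works equally well here, see Remark \ref{r:pathwise}.

Fix a Markov solution, and let $P_t(x)=P_t(x,\cdot)$ be the law of $\xi_t$ under
$\bP_x$. Writing $\nu P_t=\int P_t(y)\,\nu(dy)$, we have
\begin{equation}\label{e:CK}
P_{s+t}(x)=P_s(x)P_t,\qquad s\notin T_x,\quad t\geq0.
\end{equation}
A probability measure $\nu$ on $H$ is \emph{invariant} if $\nu P_t=\nu$ for all
$t\geq0$.

\subsection{Local strong solutions}\label{ss:local}

For $x\in\W$ and a continuous path $z$ in $\W$ with $z(0)=0$, consider
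\begin{equation}\label{e:mild}
u(t)=\ee^{-tA}x-\int_0^t\ee^{-(t-s)A}B(u(s),u(s))\,ds+z(t).
\end{equation}
By \eqref{e:B} and the contraction principle there is a unique maximal solution
$u\in C([0,\tau);\W)$, $\tau>0$. It depends on $z$ in a non-anticipating way, and
it is unbounded if $\tau<\infty$. It is also \emph{stable}: the data $(x,z)$ with
$\tau>T$ form an open subset of $\W\times C([0,T];\W)$ (relative to $z(0)=0$), on
which $u\in C([0,T];\W)$ depends continuously on $(x,z)$.

Now let $W$ be defined on a probability space with measure $\PP$, and take
$z(t)=\int_0^t\ee^{-(t-s)A}Q\,dW_s$. By [A1] and the factorisation method
\cite[Chapter 5]{DPZ92}, $z$ has continuous paths in $V_{\alpha+1/4}$. We denote
by $u^x$ the corresponding maximal solution and by $\tau^x$ its lifetime.

Apart from \eqref{e:CK}, the next proposition is all that we need to know about
the Markov solution.

\begin{prop}\label{p:known}
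The following hold.
\begin{enumerate}
\item[(i)] For $x\in\W$, $t>0$ and Borel $\Gamma\subset H$,
\[
P_t(x,\Gamma)\geq\PP[\tau^x>t,\ u^x(t)\in\Gamma].
\]
\item[(ii)] For each $x\in H$, $P_t(x,\W)=1$ for almost every $t$. The measures
$\frac1T\int_0^TP_t(0)\,dt$, $T\geq1$, are tight in $\W$.
\end{enumerate}
\end{prop}

Part (i) is weak-strong uniqueness (\cite[Theorem 5.12]{FR},
\cite[Theorem 3.6]{R11}), and (ii) comes from \cite[Section 3.1]{R08}. Neither
depends on [A2]. Both are proved in the appendix.

\subsection{Main results}

The two theorems below contain the main results of \cite{RX}.

\begin{thm}\label{t:feller}
For every Markov solution and every $t>0$, the map $x\mapsto P_t(x)$ is continuous
on $\W$ in total variation. In particular $(P_t)_{t\geq0}$ is strong Feller in
$\W$.
\end{thm}

The proof is in Section \ref{s:feller}.

\begin{thm}\label{t:ergodic}
Every Markov solution has exactly one invariant probability measure $\mu$. It is
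strongly mixing, in the sense that $P_t(x,\Gamma)\to\mu(\Gamma)$ as $t\to\infty$
for all $x\in H$ and all Borel $\Gamma\subset H$. Moreover $\mu(\W)=1$, and
$\mu(U)>0$ for every non-empty open subset $U$ of $\W$.
\end{thm}

\begin{proof}
We first remove the exceptional times. Fix $x\in\W$ and a positive $a\notin T_x$.
By Theorem \ref{t:feller}, Proposition \ref{p:known}(i) and the continuity of
$u^x$,
\[
\omega(\e):=\int\|P_a(y)-P_a(x)\|_\TV\,P_\e(x,dy)\longrightarrow0
\qquad\text{as }\e\to0.
\]
If $\e,a+\e\notin T_x$, then \eqref{e:CK} gives, for all $t\geq0$,
\[
\|P_{a+\e+t}(x)-P_{a+t}(x)\|_\TV\le\|P_\e(x)P_a-P_a(x)\|_\TV\le\omega(\e).
\]
Almost every $\e>0$ qualifies, so every positive number is a sum of two such
$\e$. Since $a$ can be arbitrarily small, $t\mapsto P_t(x)$ is continuous on
$(0,\infty)$ in total variation. Hence \eqref{e:CK} and the identity
$P_t(x,\W)=1$, known for almost all times, hold for all times when $x\in\W$.

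Thus $(P_t)$ is a Markov semigroup on $\W$. It is stochastically continuous by
Proposition \ref{p:known}(i), strong Feller by Theorem \ref{t:feller}, and
irreducible at each positive time by Proposition \ref{p:support} below. By
Proposition \ref{p:known}(ii) and the Krylov-Bogoliubov theorem, it has an
invariant probability measure $\mu$ on $\W$. Doob's theorem
\cite[Proposition 4.1.1 and Theorem 4.2.1]{DPZ96} states that these properties
imply $P_t(x,\Gamma)\to\mu(\Gamma)$ for all $x\in\W$ and all Borel $\Gamma$.

For $x\in H$, choose $s\notin T_x$ with $P_s(x,\W)=1$. Then \eqref{e:CK} gives the
same convergence. If $\nu$ is any invariant probability measure on $H$, it follows
that $\nu(\Gamma)=\int P_t(x,\Gamma)\,\nu(dx)\to\mu(\Gamma)$, so $\nu=\mu$.
Finally, $\mu(U)=\int P_1(x,U)\,\mu(dx)>0$ by irreducibility.
\end{proof}

\section{The strong Feller property}\label{s:feller}

Let $F=H_{2N,5N}$, a finite dimensional space of forced modes. For $x\in\W$ define
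the bounded linear map
\[
M_x:\W\to L,\qquad M_xf=\pi\tB(x,f).
\]
We say that $x$ is \emph{good} if $M_xF=L$. Theorem \ref{t:feller} follows from
the next two lemmas, which are proved in Section \ref{s:lemmas}. The first is
deterministic.

\begin{lem}\label{l:steer}
Let $x\in\W$ be good. There are $\delta\in(0,1]$ and $C_x\geq1$ with the following
property. Let $0<T\le\delta$, let $C_x\|y-x\|_\alpha<\delta T$, and let
$u\in C([0,T];\W)$ satisfy $\sup_t\|u(t)-x\|_\alpha\le\delta$. Then there are
$r\in C([0,T];\W)$ and $f\in L^2(0,T;\pi^\perp V_{\alpha+1})$, which depend on $u$
in a measurable and non-anticipating way, such that
\begin{equation}\label{e:diff}
\dot r+Ar+B(u+r,u+r)-B(u,u)=f,\qquad r(0)=y-x,
\end{equation}
and
\[
r(T)=0,\qquad \|f\|_{L^2(0,T;V_{\alpha+1})}\le C_xT^{-2}\|y-x\|_\alpha.
\]
\end{lem}

\begin{lem}\label{l:generic}
For all $x\in\W$ and $t>0$, the state $u^x(t)$ is almost surely good on the event
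$\{\tau^x>t\}$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{t:feller}]
\emph{Step 1: a coupling at good states.}
Let $x$ be good, take $\delta$ from Lemma \ref{l:steer}, and let $\rho>0$ be the
first time at which $\|u^x-x\|_\alpha=\delta$. We claim that, for $0<T\le\delta$,
\begin{equation}\label{e:short}
\limsup_{y\to x}\|P_T(y)-P_T(x)\|_\TV\le\PP[\rho\le T].
\end{equation}
For $y$ close to $x$, apply Lemma \ref{l:steer} to the path
$u=u^x(\cdot\wedge\rho)$. The process $h=Q^{-1}f$ is adapted, and
$\int_0^T\|h\|_0^2\,dt\le\kappa$ for a deterministic $\kappa$ which tends to $0$
as $y\to x$. By Girsanov's theorem, $\widetilde W=W+\int_0^\cdot h\,dt$ is a
cylindrical Wiener process on $[0,T]$ under $\widetilde\PP=D\,\PP$, where
\[
D=\exp\Bigl(-\int_0^T\langle h,dW\rangle-\frac12\int_0^T\|h\|_0^2\,dt\Bigr).
\]
Since $\E D=1$ and $\E D^2\le\ee^\kappa$, we have
$\E|D-1|\le(\ee^\kappa-1)^{1/2}$.

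On $G=\{\rho>T\}$, the path $u^x+r$ solves \eqref{e:mild} on $[0,T]$ with initial
condition $y$ and noise $\widetilde W$, and it ends at $u^x(T)$. Apply Proposition
\ref{p:known}(i) to $y$ under $\widetilde\PP$, and then to $x$ and the complement
of $\Gamma$ under $\PP$. This gives
\begin{align*}
P_T(y,\Gamma)&\geq\widetilde\PP[G,\ u^x(T)\in\Gamma]
  \geq\PP[G,\ u^x(T)\in\Gamma]-\E|D-1|,\\
P_T(x,\Gamma)&\le\PP[G,\ u^x(T)\in\Gamma]+\PP[G^c].
\end{align*}
Subtracting and taking the supremum over $\Gamma$ proves \eqref{e:short}.

\smallskip
\emph{Step 2: continuity at good states.}
Let $t>0$ and $x_n\to x$ in $\W$. In this step and the next, $\e\in(0,t)$ is
chosen outside the null set $T_x\cup\bigcup_nT_{x_n}$. By \eqref{e:CK},
\[
\|P_t(x_n)-P_t(x)\|_\TV\le\|P_\e(x_n)-P_\e(x)\|_\TV.
\]
If $x$ is good and $\e\le\delta$, then \eqref{e:short} bounds the upper limit of
the left-hand side by $\PP[\rho\le\e]$. This tends to $0$ with $\e$. So every
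$P_t$, $t>0$, is continuous at every good state.

\smallskip
\emph{Step 3: continuity everywhere.}
Let $x\in\W$ be arbitrary and put $G_n=\{\tau^x\wedge\tau^{x_n}>\e\}$. By
\eqref{e:CK} and Proposition \ref{p:known}(i), for $y=x$ and for $y=x_n$,
\[
0\le P_t(y,\Gamma)-\E\bigl[1_{G_n}P_{t-\e}(u^y(\e),\Gamma)\bigr]\le\PP[G_n^c].
\]
Therefore
\[
\|P_t(x_n)-P_t(x)\|_\TV\le\PP[G_n^c]
+\E\bigl[1_{G_n}\|P_{t-\e}(u^{x_n}(\e))-P_{t-\e}(u^x(\e))\|_\TV\bigr].
\]
On $\{\tau^x>\e\}$, stability shows that $G_n$ occurs for large $n$ and that
$u^{x_n}(\e)\to u^x(\e)$ in $\W$. The limit is almost surely good, by Lemma
\ref{l:generic}. By Step 2 and dominated convergence, the upper limit of the
right-hand side is at most $\PP[\tau^x\le\e]$. Let $\e\to0$.
\end{proof}

\section{Feedback control and proofs of Lemmas \ref{l:steer} and
\ref{l:generic}}\label{s:lemmas}

\subsection{Proof of Lemma \ref{l:steer}}

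Let $R:L\to F$ be a linear right inverse of $M_x$. Write $\theta=T-t$ and
introduce the variables
\[
p=\frac{\pi r}{\theta},\qquad q=\pi^\perp r-4Rp,\qquad
Y=\|p\|_\alpha^2+\|q\|_\alpha^2,
\]
so that $r=\theta p+4Rp+q$. The idea is that if the high modes of $r$ were exactly
$4Rp$, they would drive the low modes to zero like $\theta^4$. So we damp the
discrepancy $q$, with the feedback
\begin{equation}\label{e:feedback}
f=-\frac\lambda\theta\,q.
\end{equation}
The constants $\lambda>0$ and $\delta\in(0,1]$ are chosen below. The constants
$C$, $C_1$ depend on $x$, but not on $\lambda$, $\delta$, $T$, $y$ or $u$.

The feedback is a bounded linear function of $r\in\W$, locally uniformly in $t<T$.
As in Section \ref{ss:local}, the problem \eqref{e:diff}, \eqref{e:feedback} has a
unique maximal solution in $\W$, measurable and non-anticipating in $u$, which
extends to $[0,T)$ if it stays bounded. By \eqref{e:B}, $\dot r+Ar$ is continuous
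with values in $V_{\alpha-1}$. Hence $r$ is locally in
$L^2(V_{\alpha+1})\cap H^1(V_{\alpha-1})$, which justifies the energy estimate
below.

We argue on the largest interval starting at $0$ on which $\|r\|_\alpha\le\delta$.
The nonlinear term in \eqref{e:diff} is $\tB(u+\frac r2,r)$. The low mode part of
that equation reads $\theta\dot p-p+M_x\pi^\perp r+g_1=0$, where
\[
g_1=\theta(Ap+M_xp)+\pi\tB(u-x+\tfrac r2,r).
\]
Since $\pi^\perp r=q+4Rp$ and $M_xR=\mathrm{Id}$, we obtain
\begin{align}
\theta\dot p&=-3p-M_xq-g_1,\label{e:p}\\
\dot q+Aq&=-\tfrac\lambda\theta q-4R\dot p-g_2,\label{e:q}
\end{align}
where $g_2=4ARp+\pi^\perp\tB(u+\frac r2,r)$. Now $\theta\le\delta$,
$\|u-x+\frac r2\|_\alpha\le2\delta$ and $\|r\|_\alpha\le C\sqrt Y$. As $L$ and $F$
are finite dimensional, \eqref{e:B} and \eqref{e:p} give
\[
\|g_1\|_\alpha\le C\delta\sqrt Y,\qquad
\|g_2\|_{\alpha-1}\le C\sqrt Y,\qquad
\theta\|R\dot p\|_\alpha\le C\sqrt Y.
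\]
In particular
$|\langle g_2,q\rangle_\alpha|\le\frac12\|q\|_{\alpha+1}^2+CY$. Take the inner
product in $\W$ of \eqref{e:p} with $p$ and of \eqref{e:q} with $\theta q$, and
add. Using $\theta\le\delta$ once more, we get
\[
\frac\theta2\bigl(\dot Y+\|q\|_{\alpha+1}^2\bigr)
\le-3\|p\|_\alpha^2-\lambda\|q\|_\alpha^2+C_1\|q\|_\alpha\sqrt Y+C_1\delta Y.
\]
Choose $\lambda=3+C_1^2/4$ and $\delta=\min(1,1/C_1)$. Since
$C_1\|q\|_\alpha\sqrt Y\le Y+\frac14C_1^2\|q\|_\alpha^2$, the right-hand side is
at most $-Y$. That is,
\[
\frac d{dt}\frac Y{\theta^2}+\frac{\|q\|_{\alpha+1}^2}{\theta^2}\le0,
\]
and integration yields
\begin{equation}\label{e:decay}
\frac{Y(t)}{(T-t)^2}+\int_0^t\frac{\|q(s)\|_{\alpha+1}^2}{(T-s)^2}\,ds
\le\frac{Y(0)}{T^2}\le\frac{C\|y-x\|_\alpha^2}{T^4}.
\end{equation}
Thus $\|r(t)\|_\alpha\le C(T-t)T^{-2}\|y-x\|_\alpha$. For $C_x$ large enough, this
is strictly less than $\delta$. So the solution exists and \eqref{e:decay} holds
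on all of $[0,T)$, and $r(t)\to0$ as $t\to T$. The integral in \eqref{e:decay}
gives the bound on $f$.\qed

\subsection{A good shear flow}

The following lemma is the only computation with Fourier modes that we need.

\begin{lem}\label{l:shear}
There is a good state $\zeta\in F$ with $B(\zeta,\zeta)=0$.
\end{lem}

\begin{proof}
Let $e_k$ be the complex exponential with wave vector $k\in\mathbf Z^3$, and set
\[
m=(3N+1,1,0),\qquad a=(1,-3N-1,\sqrt2),\qquad \zeta=a(e_m+e_{-m}).
\]
Since $a\cdot m=0$, we have $\zeta\in F$ and $B(\zeta,\zeta)=0$. On the other
hand, $a\cdot k\neq0$ whenever $0<|k|_\infty\le N$. Indeed, $a\cdot k=0$ forces
$k_3=0$ and $k_1=(3N+1)k_2$. In particular no such $k$ is parallel to $m$.

Let $\phi=\sum_k\phi_ke_k\in L$ be orthogonal in $H$ to $M_\zeta F$. We must show
that $\phi=0$. Integrating by parts, for all $f\in F$,
\[
0=\langle\tB(\zeta,f),\phi\rangle=-\langle f,\mathcal PS\rangle,
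\qquad S=(\nabla\phi+\nabla\phi^T)\zeta.
\]
Explicitly,
\[
S=i\sum_{0<|k|_\infty\le N}c_k(e_{k+m}+e_{k-m}),\qquad
c_k=(a\cdot k)\phi_k+(a\cdot\phi_k)k.
\]
The wave vectors $k\pm m$ in this sum are all distinct, and
$2N<|k\pm m|_\infty\le5N$. So $\mathcal PS\in F$, and hence $\mathcal PS=0$. This
means that $c_k$ is a multiple both of $k+m$ and of $k-m$. These vectors are
linearly independent, so $c_k=0$. Since $k\cdot\phi_k=0$, we conclude that
$0=c_k\cdot\overline{\phi_k}=(a\cdot k)|\phi_k|^2$, and so $\phi_k=0$.
\end{proof}

\subsection{Proof of Lemma \ref{l:generic}}

Let $\pi'$ be the orthogonal projection onto $F'=H_{N,6N}$. Wave vectors add under
$B$, so the restriction $M_y|_F$ depends only on $\pi'y$. Thus $y$ fails to be
good exactly when $\pi'y$ is a zero of
\[
F'\ni y'\longmapsto\det\bigl[(M_{y'}|_F)(M_{y'}|_F)^*\bigr].
\]
This polynomial does not vanish at $\zeta$. Hence its zero set $\mathcal N$ has
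Lebesgue measure zero in $F'$.

Let $\rho_K$ be the first time at which $\|u^x\|_\alpha\geq K$. The process
\[
h=-1_{[0,\rho_K)}Q^{-1}\pi'[Au^x+B(u^x,u^x)]
\]
is bounded and adapted, and on $\{\rho_K>t\}$ we have
\[
\pi'u^x(t)=\pi'x+\pi'Q\Bigl(W_t+\int_0^th\,ds\Bigr).
\]
By [A2], $\pi'Q$ maps $H$ onto $F'$. So, by Girsanov's theorem, the right-hand
side is a non-degenerate Gaussian vector under a measure equivalent to $\PP$. It
therefore lies outside $\mathcal N$ almost surely. Let $K\to\infty$.\qed

\section{Controllability and irreducibility}\label{s:support}

\begin{prop}\label{p:support}
Let $x\in\W$ and $T>0$. Then $P_T(x,U)>0$ for every non-empty open subset $U$ of
$\W$.
\end{prop}

The noise can make the high modes follow, approximately, any continuous path. So
the only constraint is the equation for the low modes, and the control problem is
one for an ordinary differential equation.

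\begin{lem}\label{l:control}
Let $x,y\in\W$ and $T,\e>0$. There is $u\in C([0,T];\W)$ with $u(0)=x$ and
$\|u(T)-y\|_\alpha<\e$ such that $p=\pi u$ and $q=\pi^\perp u$ satisfy
\begin{equation}\label{e:ode}
\dot p+Ap+\pi B(p+q,p+q)=0.
\end{equation}
\end{lem}

\begin{proof}
We choose $q$ and solve \eqref{e:ode} in $L$ with $p(0)=\pi x$. Let $\bar p$ be
the affine path from $\pi x$ to $\pi y$ on $[0,T]$, and let
$g=-\dot{\bar p}-A\bar p-\pi B(\bar p,\bar p)$. Take $\zeta$ from Lemma
\ref{l:shear} and a linear right inverse $R:L\to F$ of $M_\zeta$. Consider first
\[
q_\lambda(t)=\lambda\zeta+\lambda^{-1}Rg(t)\in F.
\]
Because wave vectors add, $\pi\tB(p,f)=0$ for $p\in L$ and $f\in F$. As
$B(\zeta,\zeta)=0$, equation \eqref{e:ode} with $q=q_\lambda$ becomes
\[
\dot p+Ap+\pi B(p,p)+g=-\lambda^{-2}\pi B(Rg,Rg).
\]
The path $\bar p$ solves this equation with zero right-hand side. So we can fix
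$\lambda$ so large that the solution exists on $[0,T]$ and
$\|p(T)-\pi y\|_\alpha<\e/2$.

Now replace $q_\lambda$ on $[0,\kappa]$ and on $[T-\kappa,T]$ by affine paths, so
that the new control $q$ is continuous, with $q(0)=\pi^\perp x$ and
$q(T)=\pi^\perp y$. These controls are bounded in $\W$ uniformly in $\kappa$. On
bounded subsets of $L$, the vector field in \eqref{e:ode} is therefore bounded and
Lipschitz uniformly in $\kappa$, and it has been changed only on a set of times of
measure $2\kappa$. By Gronwall's lemma, for small $\kappa$ the solution still
exists on $[0,T]$, and $p(T)$ moves by less than $\e/2$. Take $u=p+q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:support}]
By Lemma \ref{l:control} there is $u\in C([0,T];\W)$ with $u(0)=x$ and $u(T)\in U$
that satisfies \eqref{e:ode}. Define $\bar z\in C([0,T];\W)$ by requiring that $u$
solve \eqref{e:mild} with $\bar z$ in place of $z$. Then $\bar z(0)=0$, and
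$\pi\bar z=0$ by \eqref{e:ode}.

Thus $\bar z$ is a uniform limit of smooth paths $z_n$ with $z_n(0)=0$, each with
values in a finite dimensional space $H_{N,N_n}$. We can write
\[
z_n(t)=\int_0^t\ee^{-(t-s)A}Qh_n\,ds,\qquad h_n=Q^{-1}(\dot z_n+Az_n),
\]
so $z_n$ belongs to the Cameron-Martin space of the law of $z$. The support of a
centred Gaussian measure on a separable Banach space is the closure of that space
\cite[Theorem 3.6.1]{Bog}. Hence $z$ lies in any given neighbourhood of $\bar z$
with positive probability. By stability, $\PP[\tau^x>T,\ u^x(T)\in U]>0$, and
Proposition \ref{p:known}(i) concludes the proof.
\end{proof}

\appendix
\section{Proof of Proposition \ref{p:known}}

The arguments here are standard and use only [A1]. We complete the filtration.

\subsection{The energy inequality at stopping times}

Let $\bP$ be a martingale solution starting at $x$. For every bounded stopping
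time $\rho$,
\begin{equation}\label{e:energy}
\bE\Bigl[\|\xi_\rho\|_0^2+2\int_0^\rho\|\xi_s\|_1^2\,ds\Bigr]
\le\|x\|_0^2+\sigma^2\bE\rho.
\end{equation}
To see this, approximate $\rho$ from above by uniformly bounded stopping times
$\rho_n$, each taking finitely many values, none of them exceptional in Definition
\ref{d:sol}(3). Discrete optional stopping gives
$\bE\mathcal E_{\rho_n}\le\|x\|_0^2$. The process $\mathcal E$ is lower
semicontinuous and bounded below on bounded intervals, so Fatou's lemma gives
\eqref{e:energy}.

\subsection{Weak-strong uniqueness}

By \eqref{e:B} with $\beta=1$, the local theory of Section \ref{ss:local} also
holds with $V_1$ in place of $\W$. For $x\in\W$ the solution in $V_1$ extends the
one in $\W$. So part (i) follows if we prove it for $x\in V_1$ and the maximal
solution in $V_1$.

By L\'evy's theorem, $Z$ is a Wiener process under $\bP_x$, with covariance
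$QQ^*$. Its stochastic convolution has the law of $z$. Let $u$ be the
corresponding maximal solution in $V_1$, so that $du+[Au+B(u,u)]\,dt=dZ$. Let
$\rho_K$ be the first time at which $\|u\|_1\geq K$, and put $\rho=t\wedge\rho_K$
and $w=\xi-u$. It\^o's formula gives
\begin{equation}\label{e:ito}
\bE\Bigl[\|u_\rho\|_0^2+2\int_0^\rho\|u\|_1^2\,ds\Bigr]
=\|x\|_0^2+\sigma^2\bE\rho.
\end{equation}

On $[0,\rho]$ we have $w\in L^2(V_1)$ and
$\dot w=-Aw-B(\xi,\xi)+B(u,u)\in L^1(V_{-1})$. Also $u$ is bounded in $V_1$ and
its drift is bounded in $V_{-1}$. We may therefore apply the product rule to
finite dimensional projections of $w$ and $u$ and pass to the limit. Since
$\langle B(v,u),u\rangle=0$ for all $v\in V_1$,
\[
\langle B(\xi,\xi)-B(u,u),u\rangle+\langle B(u,u),w\rangle=\langle B(w,w),u\rangle,
\]
and the product rule reads
\begin{equation}\label{e:cross}
\langle w_\rho,u_\rho\rangle+2\int_0^\rho\langle w,u\rangle_1\,ds
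=-\int_0^\rho\langle B(w,w),u\rangle\,ds+\int_0^\rho\langle w,dZ\rangle.
\end{equation}
The last integral has mean zero, by \eqref{e:energy}. Now
$\|w\|^2=\|\xi\|^2-\|u\|^2-2\langle w,u\rangle$ in both $H$ and $V_1$, so
\eqref{e:energy}, \eqref{e:ito} and \eqref{e:cross} give
\[
\bE\Bigl[\|w_\rho\|_0^2+2\int_0^\rho\|w\|_1^2\,ds\Bigr]
\le2\bE\int_0^\rho\langle B(w,w),u\rangle\,ds
\le\bE\int_0^\rho\bigl(2\|w\|_1^2+CK^4\|w\|_0^2\bigr)\,ds.
\]
Here we used
$|\langle B(w,w),u\rangle|\le C\|w\|_0^{1/2}\|w\|_1^{3/2}\|u\|_1$. By Gronwall's
lemma, $w_{t\wedge\rho_K}=0$ almost surely. Letting $K\to\infty$, we see that
$\xi_t=u(t)$ almost surely on the event that $u$ lives beyond $t$. This proves
(i).

\subsection{Regularity and tightness}

Fix $K\geq1$ and $\gamma>0$. For all small $\e$, the event
$\sup_{[0,\e]}\|z\|_{\alpha+1/4}\le1$ has probability at least $1-\gamma$. On this
event, if $\e$ is small in terms of $K$, the solution starting from any $y$ with
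$\|y\|_1\le K$ exists on $[0,\e]$ and is bounded in $V_1$ by $2(K+1)$.

For $\beta\geq1$, \eqref{e:B} gives
$\|\ee^{-tA}B(u,u)\|_{\beta+1/4}\le Ct^{-7/8}\|u\|_\beta^2$. Restarting
\eqref{e:mild} at time $t_0$, we see that for $1\le\beta\le\alpha$ a bound in
$V_\beta$ on $[t_0,\e]$ yields a bound in $V_{\beta+1/4}$ on $[t_1,\e]$, for any
$t_1>t_0$. After finitely many steps, $u(\e)$ lies in a closed ball $\mathcal K$
of $V_{\alpha+1/4}$ which depends only on $K$ and $\e$. This ball is compact in
$\W$.

By the previous subsection, $P_\e(y,\mathcal K)\geq1-\gamma$ whenever
$\|y\|_1\le K$. Combining this with \eqref{e:CK}, Chebyshev's inequality and
\eqref{e:energy}, we get for all $x\in H$ and $T>0$
\[
\int_\e^{T+\e}P_t(x,H\setminus\mathcal K)\,dt
\le\gamma T+\int_0^T\bP_x[\|\xi_t\|_1>K]\,dt
\le\gamma T+\frac{\|x\|_0^2+\sigma^2T}{2K^2}.
\]
We may replace $\mathcal K$ by the larger set $\W$ on the left. Letting $\e\to0$,
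and then $\gamma\to0$ and $K\to\infty$, shows that $P_t(x,\W)=1$ for almost every
$t$. For $x=0$ and $T\geq1$ the same inequality gives
\[
\frac1T\int_0^TP_t(0,H\setminus\mathcal K)\,dt\le\e+\gamma+\frac{\sigma^2}{2K^2},
\]
which can be made arbitrarily small. This proves (ii).\qed

\begin{rem}\label{r:pathwise}
Definition \ref{d:sol}(3) has been used only through \eqref{e:energy}. One may
instead require, as in \cite[Definition 2.2]{R11}, that $v=\xi-z$ satisfy almost
surely
\[
\|v_t\|_0^2+2\int_0^t\|v\|_1^2\,ds\le\|x\|_0^2+2\int_0^t\langle B(\xi,v),z\rangle\,ds,
\]
where $z$ is the stochastic convolution of $Z$. Adding It\^o's formula for
$2\langle v,z\rangle+\|z\|_0^2$ gives
$\mathcal E_t\le\|x\|_0^2+2\int_0^t\langle\xi,dZ\rangle$, simultaneously for all
$t$ by lower semicontinuity. The right-hand side is then a local martingale which
is bounded below on bounded intervals, hence a supermartingale, and
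\eqref{e:energy} follows. So both theorems hold for this class of Markov solutions
too.
\end{rem}

\end{document}
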